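# Exact slopes of the Gaussian fixed lines of the $S=1/2$ XXZ chain with next-nearest neighbor interaction at the $sl_2$ loop algebra points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yomatsu and Nomura found numerically, for up to 20 spins, that the Gaussian fixed lines (GFLs) of this chain pass through the special points $\Delta=-\cos(\pi/N)$. We prove the underlying level crossing for every $N$ and every even size $L\ge2N$. For $N\ge3$ we find exactly the direction in which the crossing survives to first order in the next-nearest neighbor coupling. Its thermodynamic limit is $d\Delta/d\alpha=-(1-\Delta)(1+2\Delta+v^2)$, where $v$ is the spin-wave velocity. Under the usual assumption of level spectroscopy, this is the slope of the GFL, and the GFL is exactly tangent to the line on which the Tomonaga-Luttinger parameter equals $N$. This accounts for the observed overlap of these lines.

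## I. INTRODUCTION

The sign of the umklapp amplitude decides whether a critical spin chain tends toward Néel order or toward dimer order. The curves on which it vanishes are the Gaussian fixed lines (GFLs). We consider them for the periodic chain with next-nearest neighbor (NNN) interaction,

$$
H(\Delta,\alpha)=\sum_{j=1}^L\sum_{r=1,2}\alpha^{r-1}\left(S_j^xS_{j+r}^x+S_j^yS_{j+r}^y+\Delta S_j^zS_{j+r}^z\right),\tag{1}
$$

with $L$ even. States are labeled by the magnetization $m$, the wave number $k$ and the bond-centered parity $P$. At finite size, a GFL is located by the crossing of the Néel and dimer levels [1].

At $\alpha=0$, Lukyanov's umklapp amplitude [2] vanishes at the special points

$$
\Delta=\Delta_N=-\cos(\pi/N),\qquad N=2,3,\dots\tag{2}
$$

Level crossings at these points are known from the spectral flow under a twist [3], and they are expected from the $sl_2$ loop algebra [4,5]. Furukawa, Sato and Furusaki [6] related these points to a series of GFLs in a frustrated ferromagnetic chain.

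Yomatsu and Nomura [7] diagonalized (1) for $L\le20$ and found that its GFLs pass through all the special points with $N\le L/2$. They also observed that the GFLs partly overlap the lines on which the Tomonaga-Luttinger (TL) parameter is $K=3$ or $4$, and left the explanation open. We know of no analytic result on the GFLs away from $\alpha=0$ near the points with $N\ge3$.

Our main result is the following. Let $L\ge2N$, and let $E_N$ be the lowest energy with $m=N$.

1. At the special point, the Néel and dimer sectors each contain a level of energy exactly $E_N$.
2. For $N\ge3$, these three levels have equal first-order shifts in the direction $d\Delta/d\alpha=s_L$, where
$$
s_L=-(1-\Delta_N)\left(1+2\Delta_N+v_L^2\right)\tag{3}
$$
and $v_L^2$ is the sum over Bethe roots in Eq. (17).
3. For fixed $N\ge3$ and $L\to\infty$,
$$
v_L^2=v^2+O(L^{-2}),\qquad v=\frac{N\sin(\pi/N)}{2(N-1)}.\tag{4}
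$$

These statements are unconditional. To turn them into statements about curves we use one standard assumption, given in Sec. II C. It then follows that exactly one GFL passes through each of these points, that its slope is $s_L$, and that it is tangent to the $K=N$ line.

Section II collects the symmetries of the chain and the method of level spectroscopy. Section III proves the level crossing and a sum rule for short-range interactions. Section IV gives the slope, the tangency and the finite size scaling. Sections V and VI contain the discussion and the conclusion.

## II. SPECIAL SYMMETRIES OF XXZ CHAIN

We write $H=H(\Delta,0)$, $\Delta=\cos\gamma$, $\eta=i\gamma$ and $q=e^\eta$. At a special point, $\gamma=\pi-\mu$ with $\mu=\pi/N$. The perturbations are $\mathcal Z=\partial_\Delta H$ and $V=\partial_\alpha H(\Delta,\alpha)$. We also use

$$
X_{ij}=\sigma_i^+\sigma_j^-+\sigma_i^-\sigma_j^+,\qquad
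Y_{ij}=\sigma_i^+\sigma_j^--\sigma_i^-\sigma_j^+,\qquad
Z_{ij}=\sigma_i^z\sigma_j^z .
$$

### A. Transfer matrix

Let $R(x)$ be the six-vertex matrix with weights $a=\sinh(x+\eta)$, $b=\sinh x$, $c=\sinh\eta$. Let $\check R$ be its product with the permutation. Put

$$
\mathcal M_a(x)=R_{aL}(x)\cdots R_{a1}(x),\qquad T(x)=\operatorname{tr}_a\mathcal M_a(x),\qquad \phi(x)=\sinh^Lx .
$$

The following facts are standard [8].

- The $T(x)$ are commuting normal matrices, and $PT(x)P=T(-x-\eta)$.
- $T(0)/\phi(\eta)$ is a translation by one site, and $\partial_x\ln T(0)=(2H+L\Delta/2)/\sinh\eta$.
- $T(x)$ is a combination of $e^{Lx},e^{(L-2)x},\dots,e^{-Lx}$. The coefficient of $e^{Lx}$ is $2^{1-L}q^{L/2}\cos m\gamma$.

With $A$ the singlet projector on the auxiliary spaces 1 and 2, we have

$$
\check R(x-y)\mathcal M_1(x)\mathcal M_2(y)=\mathcal M_1(y)\mathcal M_2(x)\check R(x-y),\tag{5}
$$

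$$
\mathcal M_1(x)\mathcal M_2(x-\eta)A=A\mathcal M_1(x-\eta)\mathcal M_2(x)=\phi(x+\eta)\phi(x-\eta)A,\tag{6}
$$

$$
(1-A)\mathcal M_1(x)\mathcal M_2(x-\eta)=O(x^L).\tag{7}
$$

For (7), note that $(1-A)R_{1j}(x)R_{2j}(x-\eta)$ vanishes at $x=0$ and annihilates $A$. Each site therefore supplies one factor of $x$. Taking the trace gives the inversion relation

$$
T(x)T(x-\eta)=\phi(x+\eta)\phi(x-\eta)+O(x^L).\tag{8}
$$

Let $\psi$ be the normalized lowest state with $m=N$, and put $M=L/2-N$. By the Perron–Frobenius theorem, $\psi$ is unique and real, with $k=\pi M$ and $P=(-1)^M$. Define

$$
\kappa_\beta(\lambda)=\frac{2\sin\beta}{\cosh2\lambda-\cos\beta},\qquad
\theta_\beta(\lambda)=\int_0^\lambda\kappa_\beta .
$$

Yang and Yang [9] proved that $\psi$ is the Bethe state with real roots $\lambda_1<\dots<\lambda_M$, symmetric about zero, which satisfy

$$
\zeta(\lambda_j)=\pi(2j-M-1),\qquad
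\zeta(\lambda)=L\theta_\gamma(\lambda)+\sum_l\theta_{2\mu}(\lambda-\lambda_l).\tag{9}
$$

Its eigenvalue $t(x)$ obeys

$$
t(x)Q(x)=\phi(x+\eta)Q(x-\eta)+\phi(x)Q(x+\eta),\qquad
Q(x)=\prod_j\sinh(x+\tfrac\eta2-\lambda_j).\tag{10}
$$

### B. Loop algebra symmetry

Let $[n]=\sin n\gamma/\sin\gamma$, and define

$$
S^-=\sum_jq^{\sigma^z/2}\otimes\cdots\otimes\sigma_j^-\otimes\cdots\otimes q^{-\sigma^z/2},
\qquad S^{-(n)}=(S^-)^n/[n]! .
$$

The operator $F=S^{-(N)}$ is regular at the special point. Its complex conjugate is $\bar F=PFP$.

Deguchi, Fabricius and McCoy [4] proved the following at the special point, on the sectors $m\equiv0\pmod N$. The operators $F^{\mathsf T}$, $F$ and $S^z/N$ generate $sl_2$. Moreover $FT(x)=q^NT(x)F$, and the same holds for $F^{\mathsf T}$ and $\bar F$. Here $q^N=(-1)^{N-1}$.

We also need the twisted form of this symmetry [10]. We have $H=\frac12\sum_je_j+L\Delta/4$, with the Temperley–Lieb generators

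$$
e_j=X_{j,j+1}+\tfrac\Delta2(Z_{j,j+1}-1)+\tfrac i2\sin\gamma\,(\sigma_j^z-\sigma_{j+1}^z).
$$

For every $\gamma$, $F$ commutes with $e_1,\dots,e_{L-1}$. On the sector $m=N$ it also satisfies $FU=q^{N\sigma_1^z}UF$, where $U$ moves site $L$ to site 1. Hence on that sector

$$
FH=H^{\rm tw}F,\tag{11}
$$

where $H^{\rm tw}$ has the phases $q^{\pm2N}$ in the hopping terms of the bond $(L,1)$. At the special point these phases equal one, and $F$ commutes with $e_L$ as well.

### C. Level spectroscopy

The Néel and dimer levels are the lowest levels in the two sectors

$$
m=0,\qquad k=\pi(L/2-1),\qquad P=\pm1 .
$$

Which parity is Néel depends on $L$ modulo 4 [1]. We call their energies $E_\pm$, so that a GFL is given by $E_+=E_-$.

In the Gaussian model, both have scaling dimension $K/2$, while the lowest level with $m=N$ has dimension $N^2/2K$ [11]. We therefore define the $K=N$ line at finite size by $E_++E_-=2E_N$. Reference [7] uses a ratio of gaps instead. The two definitions agree in the Gaussian model.

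We shall construct a state of energy $E_N$ in each of the two sectors. Their identification with the Néel and dimer levels is the following assumption.

**(S)** *At the special point, $E_N$ is the lowest eigenvalue in each of the two sectors, and it is simple there.*

This is the spectrum given by the Gaussian model. For $N=2$ it follows from free fermions. We do not prove it for $N\ge3$, and we use it only in Sec. IV B.

## III. LEVEL CROSSINGS AT THE SPECIAL POINTS

### A. Deformations of the eigenvalue

Let $\mathcal K$ be the space of functions $w=G/t$, where $G$ is a combination of $e^{Lx},e^{(L-2)x},\dots,e^{-Lx}$, such that

$$
w(x)+w(x-\eta)=O(x^L).\tag{12}
$$

This is the linearization of (8). The next lemma says that such a deformation is determined by its effect on the momentum and the energy.

**Lemma 1.** *If $w=G/t\in\mathcal K$, then $G$ has no $e^{Lx}$ term. If also $w(0)=w'(0)=0$, then $w=0$.*

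*Proof.* By (10),

$$
\frac{G(x)Q(x)^2}{\phi(x)\phi(x+\eta)}
=w(x)\frac{Q(x)Q(x-\eta)}{\phi(x)}+w(x)\frac{Q(x)Q(x+\eta)}{\phi(x+\eta)} .
$$

The left side is $i\pi$-periodic, has poles only at $0$ and $-\eta$, and is $O(e^{-2N|\operatorname{Re}x|})$ at infinity. By (12), its principal parts at the two poles are opposite.

Choose a polynomial $p$ such that $p(\partial)\coth x$ has the same principal part at $0$. By Liouville's theorem, the left side equals $p(\partial)[\coth x-\coth(x+\eta)]$. At $x=\lambda-\eta/2$ this is $ih(\lambda)$, where

$$
h=p(\partial)\kappa_\gamma .
$$

The factor $Q^2$ gives $h$ a multiple zero at each $\lambda_j$.

Now $\kappa_\gamma(\lambda)=4\sum_{n\ge1}\sin(n\gamma)e^{-2n|\lambda|}$ for $\lambda\neq0$, and $\sin n\gamma=0$ exactly when $N$ divides $n$. Thus $h$ has no term with $n=N$, which is the first claim. The decay of $h$ also forces $p(\pm2n)=0$ for $1\le n<N$.

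Suppose that $p\ne0$. Taking its real or imaginary part, we may assume that $p$ is real. The Fourier transform of $\kappa_\gamma$ is

$$
2\pi\frac{\sinh(\pi\omega/2N)}{\sinh(\pi\omega/2)}
=2\mu\prod_{n\ge1,\ N\nmid n}\left(1+\frac{\omega^2}{4n^2}\right)^{-1}.\tag{13}
$$

Put $\tilde h=h-h''/4(N+1)^2$. Cancelling the factors with $n\le N+1$ in (13) gives $\tilde h=\tilde p(\partial)\tilde\kappa$, with $\deg\tilde p=\deg p-2(N-1)$. Here $\tilde\kappa$ is an infinite convolution of kernels $e^{-2n|\lambda|}$.

By Schoenberg's theorem [12], convolution with such a kernel does not increase the number of sign changes. In particular, a combination of $d+1$ translates of $\tilde\kappa$ changes sign at most $d$ times. Approximating derivatives by differences, we see that $\tilde h$ changes sign at most $\deg\tilde p$ times. (The total positivity of $\kappa_\gamma$ at exactly these angles was studied by Simon [13].)

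On the other hand, $\tilde h$ has the sign of $h$ at every maximum of $|h|$. It has the opposite sign next to a multiple zero, where $h''/h\to+\infty$. Since $h\to0$ at infinity, each multiple zero produces two sign changes of $\tilde h$. Therefore

$$
\deg p\ge2M+2(N-1)=L-2 .
$$

If $w(0)=w'(0)=0$, the pole at $0$ has order at most $L-2$, so $\deg p\le L-3$. Hence $p=0$ and $w=0$. ∎

Let $\mathcal V$ be the joint eigenspace of $T(x)$ in $m=0$ with eigenvalue $q^Nt(x)$. Let $\Pi$ be the projector onto it, and put $D=\Pi(\mathcal Z-\langle\mathcal Z\rangle_\psi)\Pi$.

**Lemma 2.** *$D$ is invertible on $\mathcal V$.*

*Proof.* Put $\gamma=\pi-\mu+\delta$ and $\epsilon=(-1)^{N-1}$. By Rellich's theorem [14], the joint eigenvectors of $T(x)$ can be chosen analytic in $\delta$. Let $t_1$ be the eigenvalue of a branch that starts in $\mathcal V$, and continue $t$ analytically as well.

The $e^{Lx}$ coefficients of $\epsilon t_1$ and $t$ are in the ratio $1:\cos N\delta$. Hence

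$$
\epsilon t_1-t=\delta^nG+O(\delta^{n+1}),\qquad G\ne0,\quad n\le2 .
$$

Both functions satisfy (8), so $w=G/t\in\mathcal K$. If $n=2$, then $G$ has an $e^{Lx}$ term, contrary to Lemma 1. Thus $n=1$.

The wave numbers do not depend on $\delta$, so $w(0)=0$. Lemma 1 then gives $w'(0)\ne0$, which means that the two energies separate linearly in $\delta$. By the Hellmann–Feynman theorem, $D$ is diagonal on the branches and has nonzero entries. ∎

### B. Néel and dimer levels

Put $\chi=F\psi$ and $\chi_\pm=\frac12(1\pm P)\chi$.

**Theorem 1.** *For every $N\ge2$ and even $L\ge2N$, the vectors $\chi_\pm$ are nonzero and have different norms. They are eigenstates of energy $E_N$ with $m=0$, $k=\pi(L/2-1)$ and $P=\pm1$.*

*Proof.* Both $\chi$ and $P\chi=(-1)^M\bar F\psi=(-1)^M\bar\chi$ lie in $\mathcal V$. This gives the energy and the wave number.

By the representation theory of $sl_2$, $F^{\mathsf T}F$ is invertible on the sector $m=N$. It commutes with $H$, so $F^{\mathsf T}F\psi=c\psi$ with $c\ne0$. Therefore

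$$
\|\chi_+\|^2-\|\chi_-\|^2=(-1)^M\chi^{\mathsf T}\chi=(-1)^Mc\ne0 .
$$

The operator $P$ permutes the joint eigenspaces and maps $\chi\ne0$ into $\mathcal V$, so it preserves $\mathcal V$.

By (11), $(H^{\rm tw}-E_N)F\psi=0$ for every $\gamma$. Differentiate this at the special point and apply $\Pi$. We obtain $D\chi=J\chi$, where $J$ is a multiple of $\Pi Y_{L1}\Pi$. Since $D$ is even and $J$ is odd under $P$,

$$
D\chi_\pm=J\chi_\mp .
$$

If one of $\chi_\pm$ vanished, Lemma 2 would make the other vanish too. ∎

We write $\langle\cdot\rangle_\pm$ for normalized expectation values in $\chi_\pm$.

### C. Level crossings with short-range interactions

**Theorem 2.** *Let $O=\sum_jU^jO_0U^{-j}$, where $O_0$ acts on the sites $1,\dots,r$ and conserves $S^z$. Suppose that $r\le N$ and that $O$ is invariant under $P$ and under spin reversal. Then*

$$
\|\chi_+\|^2\left(\langle O\rangle_+-\langle O\rangle_\psi\right)
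=\|\chi_-\|^2\left(\langle O\rangle_--\langle O\rangle_\psi\right).\tag{14}
$$

*Proof.* We first show that $[F,[F,O_0]]=0$. Split the chain into the first $r$ sites and the rest. Then $F=\sum_{n=0}^ra_n\otimes b_n$, where up to scalars

$$
a_n=q^{(N-n)S^z}S^{-(n)},\qquad b_n=q^{-nS^z}S^{-(N-n)} .
$$

Since $a_0$ commutes with $O_0$, we have $[F,O_0]=\sum_{n\ge1}[a_n,O_0]\otimes b_n$. The commutator of its $n$-th term with $a_l\otimes b_l$ vanishes in each of three cases.

- If $l=0$, each tensor factor commutes up to the sign $q^{Nn}$, and the two signs cancel.
- If $l\ge1$ and $n+l>r$, the first factor would lower more than $r$ spins.
- If $l\ge1$ and $n+l\le r\le N$, both $b_lb_n$ and $b_nb_l$ contain the factor $[2N-n-l]!/([N-n]![N-l]!)$. It vanishes because $[N]=0$.

As $FU=\pm UF$, we get $[F,[F,O]]=0$ on the sectors $m\equiv0\pmod N$.

Let $\psi'$ be the spin reversal of $\psi$. By uniqueness, $\psi$ is an eigenvector of the $sl_2$ Casimir operator, and $F^2\psi$ is a nonzero multiple of $\psi'$. Hence $F^{\mathsf T}\psi'$ is a nonzero multiple of $\chi$.

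Since $\langle O\rangle_{\psi'}=\langle O\rangle_\psi$, the equation $\psi'^{\mathsf T}[F,[F,O]]\psi=0$ becomes $\chi^{\mathsf T}O\chi=\langle O\rangle_\psi\,\chi^{\mathsf T}\chi$. With $\bar\chi=\pm P\chi$, this is (14). ∎

## IV. GAUSSIAN FIXED LINES

In this section $N\ge3$ and $\Delta=\Delta_N$.

### A. Exact slope

Let $\varepsilon_1,\dots,\varepsilon_M$ solve

$$
L\kappa_\gamma(\lambda_j)\varepsilon_j+\sum_l\kappa_{2\mu}(\lambda_j-\lambda_l)(\varepsilon_j-\varepsilon_l)=2.\tag{15}
$$

The matrix of this system is a positive diagonal matrix plus a weighted graph Laplacian. The solution is therefore unique, symmetric and positive.

Multiply the diagonal entries of $\mathcal M$ by $e^{\pm i\vartheta}$. This multiplies the two terms of (10) by $e^{\pm i\vartheta}$ and adds $2\vartheta$ to the value of $\zeta(\lambda_j)$ in (9). Thus $\varepsilon_j=\partial_\vartheta\lambda_j$. The twist preserves (8), so the function

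$$
u(x)=-i\partial_\vartheta\ln t(x)\big|_{\vartheta=0}
=\langle\mathcal M^{\uparrow\uparrow}(x)-\mathcal M^{\downarrow\downarrow}(x)\rangle_\psi/t(x)
$$

belongs to $\mathcal K$. By (10),

$$
u(x)=g(x)+O(x^L),\qquad g(x)=1-\sum_j\varepsilon_j\kappa_\gamma(x-\lambda_j).\tag{16}
$$

Symmetry gives $u'(0)=0$, and summing (15) gives $u(0)=2N/L$. We define $\sigma=u''(0)/u(0)$ and

$$
v_L^2=\frac{\sigma\sin^2\gamma}4=-\frac{L\sin^2\gamma}{8N}\sum_j\varepsilon_j\kappa_\gamma''(\lambda_j).\tag{17}
$$

**Theorem 3.** *The operator $V+s_L\mathcal Z$, with $s_L$ given by (3), has the same expectation value in $\psi$, $\chi_+$ and $\chi_-$.*

The proof uses the two functions through which short-distance correlations are known to factorize [15], and their discrete functional equations [16]. We derive what we need directly. The new step is to solve these equations on the multiplet by Lemma 1.

*Proof.* Choose two of the three states. For an operator $O$ on $n$ auxiliary spaces, let $\langle\!\langle O\rangle\!\rangle(x_1,\dots,x_n)$ be the difference, between the two states, of the expectation value of

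$$
\operatorname{tr}[O\,\mathcal M_1(x_1)\cdots\mathcal M_n(x_n)]
$$

divided by the eigenvalue of $T(x_1)\cdots T(x_n)$. It has three properties.

- $\langle\!\langle1\rangle\!\rangle=0$, and a space at either end on which $O$ acts trivially can be dropped.
- By (5), exchanging $x_i$ and $x_{i+1}$ replaces $O$ by $\check R_i^{-1}O\check R_i$, where $\check R_i=\check R_{i,i+1}(x_i-x_{i+1})$.
- At $x_1=\dots=x_n=0$, it is the difference of the expectation values of $O$ on $n$ consecutive sites.

Let $X_r$ and $Z_r$ be these differences for $X_{j,j+r}$ and $Z_{j,j+r}$.

*Step 1: two relations from symmetry.* The energies are equal, so

$$
2X_1+\Delta Z_1=0.\tag{18}
$$

Expanding the Temperley–Lieb generators gives

$$
\sum_j\{e_j,e_{j+1}\}=W+\frac{2i\sin\gamma}\Delta\Big[H,\sum_jY_{j,j+1}\Big],
$$

$$
W=\sum_j\left(X_{j,j+2}+\tfrac12Z_{j,j+2}-2\Delta X_{j,j+1}-Z_{j,j+1}+\tfrac12\right).
$$

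The left side commutes with $F$. The commutator on the right disappears on projecting onto the energy $E_N$. Hence the projection of $W$ has $\chi$ as an eigenvector, with eigenvalue $\langle W\rangle_\psi$. Since $W$ commutes with $P$, the same holds for $\chi_\pm$. Using (18),

$$
2X_2+Z_2=2(1-\Delta^2)Z_1.\tag{19}
$$

*Step 2: functional equations.* Put $X(x,y)=\langle\!\langle X_{12}\rangle\!\rangle$ and $Z(x,y)=\langle\!\langle Z_{12}\rangle\!\rangle$. They are symmetric, because $X_{12}$ and $Z_{12}$ commute with $\check R$. With $\xi=x-y$ and $S=\sinh(\xi+\eta)\sinh(\xi-\eta)$, define

$$
\begin{aligned}
\Omega(x,y)&=\langle\!\langle\check R^{-1}\partial_\xi\check R\rangle\!\rangle
=-\frac{\sinh\eta}S\left(X\cosh\xi+\tfrac\Delta2Z\right),\\
f(x,y)&=\langle\!\langle\check R^{-1}\partial_\eta\check R\rangle\!\rangle
=\frac{\sinh\xi}S\left(\Delta X+\tfrac12Z\cosh\xi\right).
\end{aligned}\tag{20}
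$$

At $\xi=\pm\eta$, Eq. (6) gives $2X+Z=-4\langle\!\langle A\rangle\!\rangle=0$, so the zeros of $S$ produce no poles. As functions of $x$, both $\Omega$ and $f$ therefore have the form $G/t$ required in $\mathcal K$.

Let $\mathcal U=\check R_{12}(\xi)\check R_{23}(\xi-\eta)$, and let $d$ be the total derivative with respect to $\xi$ or $\eta$. By the exchange property, $\langle\!\langle\mathcal U^{-1}d\,\mathcal U\rangle\!\rangle(x,x-\eta,y)$ equals

$$
\Omega(x,y)+\Omega(x-\eta,y)
\quad\text{or}\quad
f(x,y)+f(x-\eta,y)-\Omega(x-\eta,y),\tag{21}
$$

respectively.

By (7), we may multiply $\mathcal U^{-1}d\,\mathcal U$ by $A$ on the right, with an error $O(x^L)$. The one-site case of (6) says that $\mathcal UA$ is $S$ times a constant matrix. Thus $\mathcal U^{-1}(d\,\mathcal U)A=(d\ln S)A$. Since $\langle\!\langle A\rangle\!\rangle(x,x-\eta)=0$, both expressions in (21) are $O(x^L)$. This holds for generic $y$, and near $y=0$ by continuity. In particular $\Omega(\cdot,y)\in\mathcal K$.

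*Step 3: three-site operators.* Put $h_{ab}=X_{ab}+\Delta Z_{ab}/2$. Differentiating the exchange property gives

$$
\sinh\eta\,(\partial_i-\partial_{i+1})\langle\!\langle O\rangle\!\rangle=\langle\!\langle[h_{i,i+1},O]\rangle\!\rangle
\qquad(x_i=x_{i+1}).
$$

If $O$ acts only on the spaces 1 and 2, it follows that

$$
\sinh\eta\,\partial_y\langle\!\langle O\rangle\!\rangle(x,y)=\langle\!\langle[h_{23},O]\rangle\!\rangle(x,y,y).\tag{22}
$$

Apply $\partial_y-2\partial_x$. On the right it acts as $-2(\partial_1-\partial_2)-(\partial_2-\partial_3)$. Writing $\mathcal D$ for $\partial_y^2-2\partial_x\partial_y$ at the origin, we obtain

$$
\sin^2\gamma\;\mathcal D\langle\!\langle O\rangle\!\rangle=\langle\!\langle[2h_{12}+h_{23},[h_{23},O]]\rangle\!\rangle(0,0,0).
$$

The commutators needed are

$$
\begin{aligned}
&[h_{23},Z_{12}]=-2\sigma_1^zY_{23},&&
[h_{23},h_{12}]=\sigma_2^zY_{13}-\Delta(\sigma_1^zY_{23}+\sigma_3^zY_{12}),\\
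&[h_{ab},\sigma_a^zY_{bc}]=\Delta X_{bc}-X_{ac},&&
[h_{bc},\sigma_a^zY_{bc}]=Z_{ac}-Z_{ab}.
\end{aligned}
$$

They give

$$
\sin^2\gamma\;\mathcal DZ=4X_2-2Z_2-4\Delta X_1+2Z_1,\tag{23}
$$

$$
\sin^2\gamma\;\mathcal D\left(X+\tfrac\Delta2Z\right)=\Delta(2X_2+Z_2-Z_1)-(1+\Delta^2)X_1=-3X_1\sin^2\gamma,\tag{24}
$$

where the last equality uses (18) and (19).

*Step 4: $\Omega$ vanishes.* Equation (18) gives $\Omega(0,0)=0$. The first derivatives vanish there by (22), because $[h_{23},h_{12}]$ is odd under reflection. Lemma 1 and symmetry give $\Omega(x,0)=\Omega(0,y)=0$.

Since $\mathcal D\cosh\xi=3$, Eq. (24) gives $\mathcal D\Omega=0$. Hence $\Omega_{xy}(0,0)=0$, and Lemma 1 applied to $\Omega_y(\cdot,0)$ shows that this function vanishes. A last application, in the variable $y$, gives $\Omega\equiv0$.

*Step 5: the slope.* Now (20) gives $Z=2f\coth\xi$, and (21) gives $f(\cdot,y)\in\mathcal K$.

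By Lemma 1, there is a linear relation $w''(0)=\sigma w(0)+\sigma'w'(0)$ valid on all of $\mathcal K$. Taking $w=u$ identifies $\sigma$ with the constant in (17). Taking $w=f_y(\cdot,0)$ and using the antisymmetry of $f$ gives $f_{xxy}=-\sigma f_x$ at the origin. Therefore

$$
f=(x-y)\left[f_0+f_1(x+y)+f_2(x^2+xy+y^2)-\tfrac12\sigma f_0\,xy+\cdots\right].
$$

It follows that $Z_1=2f_0$ and $\mathcal DZ=(2+\sigma)Z_1$. Solving (18), (19) and (23), we find

$$
Z_2=(1-v_L^2)Z_1,\qquad 2X_2=(1-2\Delta^2+v_L^2)Z_1 .
$$

Hence $2X_2+\Delta Z_2=(1-\Delta)(1+2\Delta+v_L^2)Z_1=-s_LZ_1$, which is the claim. ∎

### B. TL parameter

**Corollary.** *Assume (S). Near the special point, the GFL and the $K=N$ line are each a single analytic curve, and both have the form*

$$
\Delta=\Delta_N+s_L\alpha+O(\alpha^2).\tag{25}
$$

*The difference of the Néel and dimer energies changes sign across the GFL.*

*Proof.* Under (S), the energies $E_\pm$ and $E_N$ are analytic in $(\Delta,\alpha)$, and $\chi_\pm$ are eigenvectors of $D$. The eigenvalues $d_\pm=\partial_\Delta(E_\pm-E_N)$ are nonzero by Lemma 2.

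Theorem 2 with $O=\mathcal Z$ gives $\|\chi_+\|^2d_+=\|\chi_-\|^2d_-$. The norms are nonzero and different, so $d_+-d_-\ne0$ and $d_++d_-\ne0$. The implicit function theorem gives the two curves, and Theorem 3 gives their slope. ∎

The tangency is not special to the NNN interaction. For any Hermitian $O$ as in Theorem 2, the shifts $\langle O\rangle_\pm-\langle O\rangle_\psi$ are the same multiple of $d_\pm$. Under (S), the two lines are therefore tangent for every such perturbation of range at most $N$.

### C. Finite size scaling

**Theorem 4.** *For fixed $N\ge3$, $\sigma=\nu^2+O(L^{-2})$ with $\nu=\pi/\gamma$. Equivalently, (4) holds.*

*Proof.* Below, $c$ and $C$ denote positive constants that depend only on $N$.

*Step 1: density of roots.* Put $n(\lambda)=\frac12\sum_j\operatorname{sgn}(\lambda-\lambda_j)$. Then $\zeta=L\theta_\gamma+\kappa_{2\mu}*n$. By (9) and $\zeta(\infty)=\pi(M+2)$, we also have $|\zeta-2\pi n|\le2\pi$. Hence

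$$
2\pi n-\kappa_{2\mu}*n=L\theta_\gamma+O(1).
$$

Since $\int\kappa_{2\mu}=2\pi-4\mu<2\pi$, the operator on the left has a bounded inverse on $L^\infty$. A Fourier transform gives, uniformly in $\lambda$,

$$
n(\lambda)=L\int_0^\lambda\frac{d\lambda'}{2\gamma\cosh\nu\lambda'}+O(1).
$$

Define $\Lambda$ by $Le^{-\nu\Lambda}=C_0$, with $C_0$ a large constant. Then $\lambda_M>\Lambda$, and at least $1+cLe^{-\nu|x|}$ roots lie within distance one of each real $x$ with $|x|\le\Lambda$.

*Step 2: bounds on $u$.* Put

$$
b_\beta(\lambda)=\frac{\sinh(\lambda-i\beta/2)}{\sinh(\lambda+i\beta/2)},\qquad
\mathfrak a(\lambda)=e^{-2i\vartheta}b_\gamma(\lambda)^L\prod_jb_{2\mu}(\lambda-\lambda_j),\qquad
\rho=\frac{-i\partial_\vartheta\mathfrak a}{1+\mathfrak a}.
$$

Factoring out either term of (10) gives, at $\vartheta=0$,

$$
u(\lambda-\tfrac\eta2)=g(\lambda-\tfrac\eta2)+\rho(\lambda)
=-g(\lambda+\tfrac\eta2)-\overline{\rho(\bar\lambda)}.\tag{26}
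$$

Let $\lambda=x+iy$ with $|x|\le\Lambda$ and $0<y\le y_0=\gamma/2+\mu/4$. Every factor $b_\beta$ has modulus less than one, and the factor of a root within distance one of $x$ has modulus at most $e^{-cy}$. Also $|b_{2\mu}'(\lambda-\lambda_j)|\le C\kappa_\gamma(x-\lambda_j)$.

Put $B(x)=1-g(x)$ and $\tau=\exp(-cyLe^{-\nu|x|})$. Because the $\varepsilon_j$ are positive,

$$
|\mathfrak a|\le\tau,\qquad
|\partial_\vartheta\mathfrak a|\le C(1+B(x))\tau,\qquad
|g(\lambda-\tfrac\eta2)|\le1+CB(x)/y.\tag{27}
$$

For real $x$, the matrix $R(x)/\sinh(x+\eta)$ is unitary, and $|t(x)|=|\phi(x+\eta)|\,|1+\mathfrak a(x+\eta/2)|$. The operator formula for $u$ therefore gives $|u(x)|\,|1+\mathfrak a(x+\eta/2)|\le2$. Together with (26) and (27) at $y=\gamma/2$, this yields

$$
(1-\tau)(B-1)\le2+C\tau(1+B).
$$

For $C_0$ large, $\tau$ is small here, so $B(x)\le C$ for $|x|\le\Lambda$.

It follows that $|u(\lambda-\eta/2)|\le C/|y|$ for $|x|\le\Lambda$ and $0<|y|\le y_0$. This function has no pole on the real segment. Indeed $\zeta$ is increasing, so the only zeros of $1+\mathfrak a$ there are the simple zeros $\lambda_j$, which $Q$ cancels.

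Apply the maximum principle to $[1-(\lambda-x_0)^2]\,u(\lambda-\eta/2)$ on the rectangle $|x-x_0|\le1$, $|y|\le y_0$. This shows that $|u(\lambda-\eta/2)|\le C$ for $|x|\le\Lambda-1$ and $|y|\le y_0$.

*Step 3: a contour integral.* Integrate $u(z)/\sinh^3\nu z$ around the rectangle

$$
|\operatorname{Re}z|\le\Lambda-1,\qquad \mu/4-\gamma\le\operatorname{Im}z\le\mu/4 .
$$

The only pole inside is $z=0$, with residue $[u''(0)-\nu^2u(0)]/2\nu^3$. The vertical sides contribute $O(e^{-3\nu\Lambda})=O(L^{-3})$.

Since $\sinh\nu(z-\eta)=-\sinh\nu z$, the horizontal sides combine into an integral of $[u(z)+u(z-\eta)]/\sinh^3\nu z$ along $\operatorname{Im}z=\mu/4$. By (26), the terms $g$ cancel in the numerator, and (27) bounds the rest. This contribution is at most

$$
C\int e^{-3\nu|x|}\exp(-cLe^{-\nu|x|})\,dx=O(L^{-3}).
$$

Dividing by $u(0)=2N/L$ proves the theorem. ∎

## V. DISCUSSION

### A. Shape of the GFLs

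Equations (3) and (4) give the following limiting slopes.

| $N$ | $\Delta_N$ | $v^2$ | $\lim_{L\to\infty}s_L$ |
|---|---|---|---|
| 3 | $-1/2$ | $27/64$ | $-81/128$ |
| 4 | $-1/\sqrt2$ | $2/9$ | $0.328$ |
| 5 | $-0.809$ | $0.135$ | $0.874$ |
| 6 | $-\sqrt3/2$ | $9/100$ | $1.198$ |
| $\to\infty$ | $-1$ | $0$ | $2$ |

The limiting slope is negative for $N=3$ and positive for all $N\ge4$. The sign at $N=3$ agrees with Ref. [7], where this GFL descends into a valley with $-1/2\le\Delta\le0$ on one side and reaches $(\Delta,\alpha)=(-0.61,0.296)$ on the other.

The crossing at $\alpha=0$ has no finite size correction, but its direction does. For $N=3$, Eq. (17) gives $s_6=0$ and $s_8=-1/4$. The value $s_6=0$ agrees with the degeneracies at $\Delta=-1/2$ that Gerhardt, Mütter and Kröger [17] found for all $\alpha$.

### B. The point $N=2$

The NNN interaction has range three, so Theorem 2 does not cover it at $N=2$. Here the tangency does fail.

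At this point $\chi_\pm$ are combinations of the two shifted Fermi seas. To first order, a pair of Jordan–Wigner fermions with total momentum $k$ interacts with strength $\Delta+2\alpha\cos k$, and the dispersion changes by $\alpha\cos2k'$ at momentum $k'$. With $c=\cos(2\pi/L)$, Wick's theorem gives, to first order,

$$
|E_+-E_-|=\frac4L(1-c)\,|\Delta-2\alpha|,\qquad
E_++E_--2E_2=-\frac4L\left[(3+c)\Delta+(2+6c)\alpha\right].
$$

The GFL thus has slope $2$, while the slope of the $K=2$ line tends to $-2$. This explains why Ref. [7] reports an overlap for $K=3$ and $K=4$ but not for $K=2$.

## VI. CONCLUSION

We have proved the level crossing in the Néel and dimer sectors at every special point and every even size $L\ge2N$. For $N\ge3$ we have found the exact direction in which it survives the NNN interaction to first order, and the limit of that direction with an $O(L^{-2})$ error.

Under assumption (S), a unique GFL passes through each of these points, with slope (3), and it is tangent to the $K=N$ line. The tangency follows from the vanishing of a double commutator with the loop algebra generator, and it holds for all symmetric interactions of range at most $N$.

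We have not proved (S) for $N\ge3$. Our results are also local in $\alpha$, so the connections between different special points suggested in Ref. [7] remain open.
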